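# $K$-finite vectors and the uncertainty principle for unitary representations of simple Lie groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** The uncertainty principles of Hardy and Beurling single out the Hermite functions, that is, the $K$-finite vectors of the Weil representation. We show that this is a general law for unitary representations of non-compact simple Lie groups. For an $\mathfrak{sl}_2$-triple $(e,h,f)$, the product $\|e^nv\|\,\|f^nv\|$ cannot be of smaller order than $n^{-3/2}(n!)^2$. It stays within a power of $n$ of this bound only if $v$ is finite under an associated circle group. In every irreducible unitary representation, the $K$-finite vectors are therefore exactly the vectors of least growth under minimal nilpotent elements. This describes the Harish-Chandra module inside an $L^2$-model by decay conditions alone. For the minimal representation of $O(p,q)$ we obtain a Beurling–Hörmander theorem for the Kobayashi–Mano Fourier transform on the isotropic cone, and a Hardy theorem which detects each $K$-type.

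## 1. Introduction

In an $L^2$-model of a unitary representation, a parabolic subgroup acts by simple formulas, whereas a maximal compact subgroup $K$ does not act on the underlying space. Kobayashi and Mano [KM] found the operator which completes the group action for the minimal representation of $O(p,q)$: the Fourier transform $\mathcal F_C$ on the isotropic cone $C$. They proposed to develop Fourier analysis for $\mathcal F_C$ (Program 1.2.5 there). They also pointed out the difficulty of recognizing $K$-finite vectors in such a model (Section 1.9 there).

For the Weil representation, the second problem has an answer in which $K$ does not appear. By Hardy's theorem, a function is a finite sum of Hermite functions exactly when it and its Fourier transform are bounded by a polynomial times $e^{-|x|^2/2}$. This paper extends that answer to all unitary representations.

| | Weil representation | minimal representation of $O(p,q)$ | general case |
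|---|---|---|---|
| position | $x_jx_k$ | $x_j$ | $e$ |
| momentum | $\partial_j\partial_k$ | $P_j$ | $f$ |
| critical size | $e^{-\lvert x\rvert^2/2}$ | $e^{-2r}$ | $\lVert e^nv\rVert\approx n!$ |
| extremal vectors | Hermite functions | $K$-finite vectors | $K$-finite vectors |

### 1.1. Recognizing $K$-finite vectors

Let $G$ be a connected non-compact simple Lie group with finite centre, and $\theta$ the Cartan involution which fixes $K$. Let $(\pi,\mathcal H)$ be a unitary representation. For $X\in\mathfrak g$ and $v\in\mathcal H$, we define $\|X^nv\|\in[0,\infty]$ by the spectral theorem.

We call $(e,f)$ an *$\mathfrak{sl}_2$-pair* if $h=[e,f]\ne0$ satisfies $[h,e]=2e$ and $[h,f]=-2f$. The pair is *tight for $v$* if, for some $N$,
$$\|e^nv\|\,\|f^nv\|=O\big(n^N(n!)^2\big)\qquad(n\to\infty).$$

**Main Theorem.** *Let $\pi$ be irreducible and non-trivial, and let $0\neq v\in\mathcal H$.*

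1) *Let $e_0$ be a root vector for the highest restricted root, scaled so that $(e_0,-\theta e_0)$ is an $\mathfrak{sl}_2$-pair. Then $v$ is $K$-finite if and only if, for each $e\in\operatorname{Ad}(K)e_0$, there is $N$ such that $\|e^nv\|=O(n^Nn!)$.*

2) *Let $P$ be a proper parabolic subgroup with abelian nilradical $\mathfrak n$, and put $L=P\cap\theta P$ and $\bar{\mathfrak n}=\theta\mathfrak n$. Then $v$ is $lKl^{-1}$-finite for some $l\in L$ if and only if there are a basis $e_1,\dots,e_d$ of $\mathfrak n$ and elements $f_1,\dots,f_d\in\bar{\mathfrak n}$ such that each $(e_j,f_j)$ is an $\mathfrak{sl}_2$-pair which is tight for $v$.*

*The "if" parts hold for every unitary representation without non-zero invariant vectors.*

In an $L^2$-model, $\mathfrak n$ acts by multiplication with linear functions, and $\bar{\mathfrak n}$ acts in the same way after the unitary inversion operator. Thus (2) is a condition on the moments of a function and of its Fourier transform. No formula for the kernel of that transform is needed.

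### 1.2. The uncertainty principle for an $\mathfrak{sl}_2$-pair

The analytic core is the following statement. It allows reducible representations of the universal covering group.

**Theorem 1.1.** *Let $\pi$ be a unitary representation of $\widetilde{SL}(2,\mathbb R)$ without non-zero invariant vectors. Suppose that $v\ne0$ and $m\in\mathbb R$ satisfy*
$$\|e^nv\|\,\|f^nv\|=O\big(n^{m-\frac32}(n!)^2\big).\tag{1.1}$$
*Then $m\ge0$, and there is $c\in(0,\infty)$ with*
$$\lim_{n\to\infty}\big(\|e^nv\|/n!\big)^{1/n}=c^{-1},\qquad \lim_{n\to\infty}\big(\|f^nv\|/n!\big)^{1/n}=c.\tag{1.2}$$
*The spectral measure of $v$ for $-i\,d\pi(ce-c^{-1}f)$ is supported in $[-m,m]$.*

The exponent is sharp. In an irreducible representation, an eigenvector with eigenvalue $\pm m$ attains the order in (1.1); see Lemma 3.2.

Different tight pairs are automatically compatible with one another.

**Theorem 1.2.** *Let $\pi$ be a unitary representation of $G$ without non-zero invariant vectors, and let $v\neq0$. Let $\mathfrak s_v$ be the Lie algebra generated by the elements $ce-c^{-1}f$, where $(e,f)$ runs over all pairs tight for $v$ and $c$ is given by (1.2). Then $\mathfrak s_v$ lies in a conjugate of $\mathfrak k$, and $v$ is finite under the analytic subgroup with Lie algebra $\mathfrak s_v$.*

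### 1.3. The Fourier transform on the isotropic cone

Let $p\ge q\ge2$, with $p+q\ge6$ even, and put $d=p+q-2$. Let $C\subset\mathbb R^d\setminus\{0\}$ be the zero set of the standard quadratic form $Q$ of signature $(p-1,q-1)$, with its invariant measure $d\mu$. We write $x=r\omega$ with $\omega\in S^{p-2}\times S^{q-2}$, and $\langle\ ,\ \rangle$ for the positive definite inner product.

The minimal representation of $O(p,q)$ on $L^2(C)$ has the $K$-types
$$V_j\simeq\mathcal H^j(\mathbb R^p)\otimes\mathcal H^{j+\frac{p-q}2}(\mathbb R^q),\qquad j=0,1,2,\dots,$$
where $\mathcal H^j$ denotes the spherical harmonics of degree $j$.

**Theorem 1.3** (Beurling–Hörmander theorem on $C$). *For $u\in L^2(C)$, the following are equivalent.*

(i) *For some $N$,*
$$\iint_{C\times C}\frac{|u(x)|^2\,|\mathcal F_Cu(\xi)|^2}{(1+|\langle x,\xi\rangle|)^N}\;e^{4\sqrt{2|\langle x,\xi\rangle|}}\,d\mu(x)\,d\mu(\xi)<\infty .$$

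(ii) *$u(x)=u_0(gx)$ for a $K$-finite vector $u_0$ and some $g\in\mathbb R_+\times O(p-1,q-1)$.*

**Theorem 1.4** (Hardy theorem on $C$). *Let $u\in L^2(C)$ and $s\in\mathbb R$. Then*
$$|u(x)|+|\mathcal F_Cu(x)|=O(r^se^{-2r})\quad\text{a.e. on }\{r\ge1\}$$
*if and only if $u\in\bigoplus_{j\le s+\frac{q-2}2}V_j$. In particular, the bound forces $u=0$ when $s<-\frac{q-2}2$.*

**Remark 1.5.** Theorem 1.1 also applies to the $\mathfrak{sl}_2$-action of [BKØ] which defines the $(k,a)$-generalized Fourier transform $\mathcal F_{k,a}$. For every parameter allowed there, suppose that
$$\big\||x|^{an}u\big\|\,\big\||x|^{an}\mathcal F_{k,a}u\big\|=O\big(n^Na^{2n}(n!)^2\big).$$
Then $u$ is a dilate of a finite sum of eigenfunctions of $|x|^{2-a}\Delta_k-|x|^a$.

### 1.4. Relation to earlier work

The Euclidean prototypes are due to Hardy [Ha], Beurling and Hörmander [Hö], and Bonami–Demange–Jaming [BDJ]. Demange [De] treated weights given by indefinite quadratic forms. For uncertainty principles for $\mathcal F_{k,a}$, see [Jo] and [JN]. There are also Beurling theorems for functions on a semisimple group and their group Fourier transforms, such as [SS]. These concern a different transform.

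Hedenmalm [He] had the idea of proving Beurling's theorem by continuing a dilation matrix coefficient analytically; see also Gao [Ga]. Proposition 2.1 is an operator version of his idea, in which a differential equation replaces the Fourier kernel.

In representation theory, Goodman [Go] showed that non-trivial irreducible unitary representations of $G$ have no non-zero entire vectors. Krötz and Stanton [KS] extended the orbit maps of $K$-finite vectors to the crown domain. Krötz–Opdam [KO] and Simon [Si] estimated their growth at the boundary. The "only if" parts of the Main Theorem follow quickly from [Si]. To our knowledge, the "if" parts and Theorems 1.1–1.4 are new in this generality. Explicit $K$-finite vectors in $L^2$-models were found in [DS], [KM] and [HKMM].

Our results have two limits. Unitarity is used in an essential way, so we prove nothing for general Banach representations. The integral criterion of Theorem 1.3 is proved only for $O(p,q)$.

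### 1.5. Organization of this paper

Section 2 contains two analytic results which do not involve a semisimple group. Section 3 proves Theorem 1.1. Section 4 proves Theorem 1.2 and the Main Theorem. Section 5 treats the cone.

*Notation.* Inner products are linear in the first variable. The relation $a_n\asymp b_n$ means that the ratio is bounded above and below for large $n$. The letters $C$ and $\epsilon$ in estimates denote positive constants which may change from line to line.

## 2. Dilations and radial decay

### 2.1. Result of this section

Let $A(s)$ be a one-parameter unitary group. Let $E=(E_1,\dots,E_d)$ and $F=(F_1,\dots,F_d)$ be two tuples of self-adjoint operators, each tuple strongly commuting. Assume that there are constants $\kappa_0,\kappa_1$ such that
$$\Big(\frac{d^2}{ds^2}+\kappa_1\frac d{ds}+\kappa_0\Big)\big(A(s)v_1,v_2\big)=e^{-s}\sum_{j=1}^d\big(A(s)E_jv_1,F_jv_2\big)\tag{2.1}$$
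whenever $v_1$ lies in the domain of all the $E_j$ and $v_2$ in the domain of all the $F_j$.

For a vector $v$, let $\mu$ and $\nu$ be its joint spectral measures for $E$ and $F$. Define a measure $\varrho$ on $\mathbb R$ by $(A(s)v,v)=\int e^{is\tau}d\varrho(\tau)$.

**Proposition 2.1.** *Suppose that neither $\mu$ nor $\nu$ is carried by a linear hyperplane, and that*
$$\iint|\langle x,y\rangle|^{2n}\,d\mu(x)\,d\nu(y)\le Cn^N(n!)^4\qquad(n\ge1).\tag{2.2}$$
*Then $\int e^{\pi|\tau|}(1+|\tau|)^{-M}d\varrho(\tau)<\infty$ for some $M\ge1$.*

The next lemma turns this conclusion into an exact rate of decay. For $\varphi\in L^2(\mathbb R_+,dr/r)$, write $\varphi(r)=\int\tilde\varphi(\tau)r^{i\tau}d\tau$ and put
$$\|\varphi\|_M^2=\int e^{\pi|\tau|}(1+|\tau|)^{-M}|\tilde\varphi(\tau)|^2d\tau .$$

**Lemma 2.2.** *Let $M\ge1$ and $0<\|\varphi\|_M<\infty$. There is $\lambda=\lambda(\varphi)\in[0,\infty)$ such that*
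$$\lim_{n\to\infty}\big(\|r^n\varphi\|/n!\big)^{1/n}=1/\lambda.\tag{2.3}$$
*Moreover, if $\Lambda^{-1}\le\lambda_0\le\min(\lambda,\Lambda)$, then*
$$\|r^n\varphi\|\le C_{M,\Lambda}\|\varphi\|_M\,n^M\,n!\,\lambda_0^{-n}\qquad(n\ge1).\tag{2.4}$$

### 2.2. Proof of Proposition 2.1

We may assume $\|v\|=1$. We write $t=\langle x,y\rangle$.

**Step 1: measures of rectangles.** Since $\nu$ is not carried by a hyperplane, $\int t^2d\nu(y)\ge\epsilon|x|^2$. By Jensen's inequality and (2.2), $\int|x|^{2n}d\mu\le C^n(n!)^4$. The same holds for $\nu$. Hence
$$\int e^{\epsilon\sqrt{|x|}}d\mu+\int e^{\epsilon\sqrt{|y|}}d\nu<\infty.\tag{2.5}$$
Suppose that $|t|\ge T$ on a product set $I\times J$. For $T\geq1$, Chebyshev's inequality with $n=\lfloor\sqrt T\rfloor$ gives
$$\mu(I)\nu(J)\le C(1+T)^{N_1}e^{-4\sqrt T}.\tag{2.6}$$
For $0\le T<1$ this bound is trivial.

**Step 2: a differential equation.** For $\Theta\in C_0^\infty(\mathbb R^{2d})$, write $\Theta(x,y)=\int\hat\Theta(\xi,\eta)e^{i\langle\xi,x\rangle+i\langle\eta,y\rangle}d\xi\,d\eta$. For real $s$, define a distribution by
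$$\beta_s(\Theta)=\int\hat\Theta(\xi,\eta)\,\big(A(s)e^{i\langle\xi,E\rangle}v,\;e^{-i\langle\eta,F\rangle}v\big)\,d\xi\,d\eta .$$
If $\Theta$ is supported in $I\times J$, the first $v$ may be replaced by $1_I(E)v$ and the second by $1_J(F)v$. Therefore
$$|\beta_s(\Theta)|\le\|\hat\Theta\|_{L^1}\big(\mu(I)\nu(J)\big)^{1/2}.\tag{2.7}$$
By (2.5) we may apply (2.1) under the integral sign. Thus $\beta_s$ solves
$$Y''+\kappa_1Y'+\kappa_0Y=e^{-s}t\,Y.\tag{2.8}$$
Let $Y_0(s,t)$ and $Y_1(s,t)$ be the scalar solutions with initial data $(1,0)$ and $(0,1)$ at $s=0$. They are entire in $(s,t)$, and
$$\beta_s=Y_0(s,t)\,\beta_0+Y_1(s,t)\,\beta_0'.\tag{2.9}$$

**Step 3: growth of the solutions.** Put $\zeta=2e^{-s/2}$ and $\sigma=\frac12\max(|\operatorname{Re}\zeta-2|,|\operatorname{Im}\zeta|)$. Let $\Omega$ be the domain in the strip $|\operatorname{Im}s|<\pi$ on which $\sigma<1$ and $|\zeta|>1$. It contains $s=i\vartheta$ for $|\vartheta|<\pi$, and there $\sigma=\sin(|\vartheta|/2)$.

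The substitution $Y=\zeta^{\kappa_1-1/2}Z$ transforms (2.8) into
$$\frac{d^2Z}{d\zeta^2}=(t+\kappa\zeta^{-2})Z$$
for a constant $\kappa$. For $s\in\Omega$, the segment from $2$ to $\zeta$ stays at a fixed distance from $0$. On this segment use the Volterra equation with kernel $\sinh(\sqrt t\,w)/\sqrt t$, whose modulus is at most $|w|e^{|\operatorname{Re}(\sqrt t\,w)|}$. Gronwall's inequality gives $|Y_j(s,t)|\le Ce^{|\operatorname{Re}(\sqrt t(\zeta-2))|}$. Consequently, if $t$ lies within a fixed distance of a real number $t_0$, then
$$|Y_j(s,t)|\le Ce^{2\sigma\sqrt{|t_0|}}\qquad(s\in\Omega,\ j=0,1).\tag{2.10}$$

**Step 4: summation.** Choose a smooth partition of unity $(\Theta_\iota)$ on $\mathbb R^{2d}$, with an integer $k\ge1$ attached to each index, such that:

- $\Theta_\iota$ is supported in a product $I\times J$ of cubes of side $1/k$, on which $|(x,y)|=k+O(1)$;
- the derivatives of $\Theta_\iota$ of order $l$ are $O(k^l)$;
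- there are $O(k^{4d})$ indices with a given $k$.

On $I\times J$, the function $t$ differs by $O(1)$ from a real constant $t_\iota=O(k^2)$.

Put $\delta=\delta_0/k$, with $\delta_0>0$ small and fixed. Then $|Y_0(\delta,t)|\le2$ and $|Y_1(\delta,t)|\ge\delta/2$ for all complex $t$ within the relevant fixed distance of $t_\iota$. Evaluate (2.9) at $s=\delta$ and eliminate $\beta_0'$. On $I\times J$ we obtain
$$\beta_s=R_0\beta_0+R_1\beta_\delta,\qquad R_1=\frac{Y_1(s,t)}{Y_1(\delta,t)},\quad R_0=Y_0(s,t)-Y_0(\delta,t)R_1 .$$
This formula extends $\beta_s(\Theta_\iota)$ to an entire function of $s$.

For $s\in\Omega$, (2.10) and Cauchy's estimates bound each $t$-derivative of $R_0$ and $R_1$ by a constant times $k\,e^{2\sigma\sqrt{|t_\iota|}}$. Rescale the cubes to unit size. The $L^1$-norm of a Fourier transform is unchanged by this, and the derivatives of $t$ become bounded. Thus (2.7) yields
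$$|\beta_s(\Theta_\iota)|\le Ck\,e^{2\sigma\sqrt{|t_\iota|}}\big(\mu(I)\nu(J)\big)^{1/2}.$$
The last factor is at most $Ck^{N_1}e^{-2\sqrt{|t_\iota|}}$ by (2.6), and at most $Ce^{-\epsilon\sqrt k}$ by (2.5). Taking the geometric mean with weights $\sigma$ and $1-\sigma$, we get
$$|\beta_s(\Theta_\iota)|\le Ck^{N_1+1}e^{-\epsilon(1-\sigma)\sqrt k}.$$
So $\sum_\iota\beta_s(\Theta_\iota)$ is holomorphic on $\Omega$ and is $O((1-\sigma)^{-N_2})$ for some $N_2$.

For real $s$, this sum equals $(A(s)v,v)$. Indeed, take a cutoff function $\chi$ with $\chi(0)=1$. Then $\beta_s(\chi(\cdot/R))\to(A(s)v,v)$ as $R\to\infty$, and (2.5) and (2.7) allow us to pass to the limit term by term.

**Step 5: conclusion.** Suppose that the Fourier transform of a finite positive measure continues holomorphically along an interval of the imaginary axis containing $0$. Then it is given there by the convergent Laplace integral [Lu, §7.1]. Since $1-\sin(\vartheta/2)\ge\epsilon(\pi-\vartheta)^2$, we obtain
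$$\int e^{\vartheta|\tau|}d\varrho(\tau)\le C(\pi-\vartheta)^{-2N_2}\qquad(0\le\vartheta<\pi).$$
Multiply by $(\pi-\vartheta)^{2N_2}$ and integrate over $\vartheta$. This proves the proposition. ∎

### 2.3. Proof of Lemma 2.2

We use the Phragmén–Lindelöf and Ahlfors–Heins theorems in the following form.

**Fact 2.3** ([Bo, §§6.2, 7.2]). *Let $\Phi\not\equiv0$ be holomorphic and bounded on $\operatorname{Re}z\ge1$. There is $\lambda\in[0,\infty)$ such that $|\Phi(z)|\le(\sup|\Phi|)\,e^{-\lambda(\operatorname{Re}z-1)}$. Moreover, $r^{-1}\log|\Phi(r)|\to-\lambda$ as $r\to\infty$ outside a set of finite logarithmic measure.*

By the Cauchy–Schwarz inequality, $\varphi$ extends holomorphically to $\operatorname{Re}z>0$, with
$$|\varphi(z)|\le C\|\varphi\|_M\big(\tfrac\pi2-|\arg z|\big)^{-(M+1)/2}.$$
For $\operatorname{Re}z\ge1$ we have $\frac\pi2-|\arg z|\ge1/|z|$. Hence Fact 2.3 applies to $\Phi(z)=z^{-M}\varphi(z)$, and
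$$|\varphi(r)|\le C\|\varphi\|_M\,r^Me^{-\lambda(r-1)}\qquad(r\ge1).$$
Together with $\|\varphi\|\le C\|\varphi\|_M$ and Stirling's formula, this gives (2.4) and the upper bound in (2.3).

For the lower bound, fix $\lambda'>\lambda$ and $\eta>0$. For large $n$, we have $|\varphi(r)|\ge e^{-\lambda'r}$ on at least half of the interval $[n/\lambda',(1+\eta)n/\lambda']$. Thus $\|r^n\varphi\|\ge\epsilon\,(n/\lambda')^ne^{-(1+\eta)n}$. Now let $\lambda'\to\lambda$ and $\eta\to0$. ∎

## 3. Representations of $\widetilde{SL}(2,\mathbb R)$

In this section we prove Theorem 1.1. We put
$$E=-i\,d\pi(e),\quad F=-i\,d\pi(f),\quad A(s)=\pi\big(\exp\tfrac s2h\big),\quad w=\exp\tfrac\pi2(e-f).$$
The element $w$ sends $e,h,f$ to $-f,-h,-e$. Except in Section 3.3, $\pi$ is irreducible and non-trivial.

### 3.1. The line model

The principal, complementary, and highest and lowest weight representations can be described in a single form.

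**Fact 3.1** ([Pu], [Sa]). *There are $\alpha,\beta\in\mathbb C$ with $\alpha-\beta\in\mathbb R$ and $\operatorname{Re}\gamma>0$, where $\gamma=\alpha+\beta$, and constants $c_\pm\in(0,\infty]$, such that $\pi$ has a realization with the following properties.*

**M1.** *$\mathcal H$ consists of the distributions $v(z)=\int\hat v(x)e^{izx}dx$ on $\mathbb R$ with*
$$\|v\|^2=\sum_\pm c_\pm\int_{\pm x>0}|\hat v(x)|^2|x|^{1-\operatorname{Re}\gamma}dx<\infty .$$
*Here $c_\pm=\infty$ means that $\hat v$ vanishes on that half-line.*

**M2.** *The elements $e,h,f$ act by $\partial_z$, $-2z\partial_z-\gamma$ and $-z^2\partial_z-\gamma z$. In particular, $E$ multiplies $\hat v$ by $x$.*

**M3.** *The map $v\mapsto U=(z+i)^\alpha(z-i)^\beta v$ extends to an embedding of $\mathcal H$ into the distributions on the circle $\mathbb R\cup\{\infty\}$. There, $\exp\vartheta(e-f)$ acts by $e^{i(\alpha-\beta)\vartheta}$ times the flow of $(1+z^2)\partial_z$. In particular, $w$ sends $U(z)$ to a constant multiple of $U(-1/z)$.*

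The eigenvectors of $-i(e-f)$ are therefore those functions
$$v_j=(z+i)^{-\alpha-j}(z-i)^{-\beta+j}\qquad(j\in\mathbb Z)$$
which belong to $\mathcal H$. The eigenvalue of $v_j$ is $k=\alpha-\beta+2j$.

**Lemma 3.2.** *Let $v\ne0$ be a finite sum of eigenvectors, and let $m$ be the largest modulus of an eigenvalue which occurs. Then*
$$\|e^nv\|\asymp\|f^nv\|\asymp n^{\frac m2-\frac34}\,n!.$$

*Proof.* Deform the Fourier integral of $v_j$ to a loop around the vertical cut below $-i$. Watson's lemma gives, with a non-zero constant $b$,
$$\hat v_j(x)=b\,x^{\alpha+j-1}e^{-x}\Big(\frac1{\Gamma(\alpha+j)}+O(x^{-1})\Big)\qquad(x\to+\infty).$$
We have $2\operatorname{Re}(\alpha+j)=\operatorname{Re}\gamma+k$. Hence $|\hat v_j|^2x^{1-\operatorname{Re}\gamma}=O(x^{k-1}e^{-2x})$, and this order is exact when $k\ge0$. As $x\to-\infty$, the same holds with $|x|$ and $-k$ in place of $x$ and $k$.

The eigenvalues differ by even integers. So the spectral density of $v$ for $E$ is $O(|x|^{m-1}e^{-2|x|})$ at both ends, and has exactly this order at one end. It follows that
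$$\|e^nv\|^2\asymp4^{-n}\Gamma(2n+m)\asymp n^{m-3/2}(n!)^2.$$
For $f$, apply this to $\pi(w)v$, which involves the same eigenvalues. ∎

**Lemma 3.3.** *If $\|e^nv\|+\|f^nv\|=O(n^Nn!)$ for some $N$, then $v$ is a finite sum of eigenvectors of $e-f$.*

*Proof.* Fix an integer $l>\operatorname{Re}\gamma/2$. By M1 and the Cauchy–Schwarz inequality,
$$\int|\hat v(x)|\,|x|^ndx\le C\big(\|v\|+\|e^{n+l}v\|\big).$$
Summing the exponential series, we see that $v$ is holomorphic on the strip $S=\{|\operatorname{Im}z|<1\}$, with $|v(z)|\le C(1-|\operatorname{Im}z|)^{-N_1}$. The same is true of $\pi(w)v$.

By M3, $U$ is then holomorphic both on $S$ and on $S'=\{z:-1/z\in S\}$. In the Riemann sphere, $S'$ is the complement of the two closed discs $|z\mp\frac i2|\le\frac12$. The intersection $S\cap S'$ has two components, and each contains a real half-line. So the two extensions agree, and $U$ is holomorphic on $S\cup S'$. This union is the sphere with only the points $\pm i$ removed.

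Let $z$ be near $i$, and put $\rho=|z-i|$ and $y=\operatorname{Im}z$. Either $1-y\ge\rho^2/4$, or else
$$1-\operatorname{Im}(-1/z)=\frac{\rho^2+y-1}{|z|^2}\ge\frac{3\rho^2}{4|z|^2}.$$
In both cases, one of our two bounds gives $|U(z)|\le C\rho^{-N_2}$. Thus $U$ has at most a pole at $i$, and likewise at $-i$. It is therefore a Laurent polynomial in $(z-i)/(z+i)$. ∎

### 3.2. Tight pairs in an irreducible representation

**Proposition 3.4.** *Let $(e,f)$ be tight for $v\neq0$. Then, for some $c>0$, the vector $v$ is a finite sum of eigenvectors of $-i(ce-c^{-1}f)$. If $m(v)$ is the largest modulus of their eigenvalues, then*
$$c^n\|e^nv\|\asymp c^{-n}\|f^nv\|\asymp n^{\frac{m(v)}2-\frac34}\,n!.\tag{3.1}$$

*Proof.* The Casimir element $\frac14h^2+\frac12h+fe$ acts by a scalar, and $EA(s)=e^{-s}A(s)E$. This gives (2.1), with $d=1$ and $\kappa_1=1$, for smooth vectors $v_1,v_2$. Smooth vectors form a core for $E$ and for $F$, so (2.1) holds in general.

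By M1 and M2, the spectral measures of $E$ and $F$ have no atoms. Tightness is exactly (2.2). Hence Proposition 2.1 applies to $v$.

Put $\varphi_\pm(r)=r^{1-\gamma/2}\hat v(\pm r)$. These functions lie in $L^2(\mathbb R_+,dr/r)$, and $A(s)$ acts on them by $\varphi(r)\mapsto\varphi(e^sr)$. Thus $\|\varphi_\pm\|_M<\infty$ for some $M$. Let $\lambda$ be the minimum of $\lambda(\varphi_\pm)$ over the non-zero $\varphi_\pm$. Since $w$ inverts $A(s)$, we can define $\lambda'$ in the same way from $\pi(w)v$.

By (2.3), $(\|e^nv\|/n!)^{1/n}\to1/\lambda$ and $(\|f^nv\|/n!)^{1/n}\to1/\lambda'$. Tightness forces $\lambda\lambda'\ge1$. With $c=\lambda$, (2.4) now gives
$$\|(ce)^nv\|+\|(c^{-1}f)^nv\|=O(n^Mn!).$$
The pair $(ce,c^{-1}f)$ is conjugate to $(e,f)$ under $\exp\mathbb Rh$. Lemmas 3.3 and 3.2 complete the proof. ∎

### 3.3. Proof of Theorem 1.1

We may assume that $v$ is cyclic. Decompose $\pi=\int^\oplus\pi_\iota\,d\iota$ into irreducible representations, and write $v=\int^\oplus v_\iota\,d\iota$. Almost every $\pi_\iota$ is non-trivial, and almost every $v_\iota$ is non-zero. By the Cauchy–Schwarz inequality,
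$$\int\|e^nv_\iota\|\,\|f^nv_\iota\|\,d\iota\le\|e^nv\|\,\|f^nv\|.\tag{3.2}$$
Multiply (3.2) by $n^{-m-1}(n!)^{-2}$ and sum over $n$. The sum converges by (1.1). So $(e,f)$ is tight for almost every $v_\iota$, and Proposition 3.4 provides numbers $c_\iota$ and $m(v_\iota)$. They are measurable in $\iota$ by (3.1).

Next multiply (3.2) by $n^{3/2-m}(n!)^{-2}$ and apply Fatou's lemma. In view of (3.1), we get $0\le m(v_\iota)\le m$ almost everywhere.

Suppose that $c_\iota$ is not essentially constant. Then there are $c'<c''$ such that both $\{c_\iota<c'\}$ and $\{c_\iota>c''\}$ have positive measure. By Fatou's lemma and (3.1), for large $n$,
$$\|e^nv\|\ge(c')^{-n}n!,\qquad\|f^nv\|\ge(c'')^nn!.$$
This contradicts (1.1). Hence $c_\iota=c$ almost everywhere, and the assertion on the spectral measure follows.

Finally, Fatou's lemma shows that $c^n\|e^nv\|$ and $c^{-n}\|f^nv\|$ are both at least $\epsilon\,n^{-3/4}n!$ for large $n$. Together with (1.1), this proves (1.2). ∎

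## 4. Simple Lie groups

This section proves Theorem 1.2 and the Main Theorem. We need three known results.

**Fact 4.1** (Howe–Moore [HM]). *If $\pi$ has no non-zero $G$-invariant vector, then its matrix coefficients vanish at infinity.*

**Fact 4.2** (Fernando [Fe, Corollary 2.7], Kac [Ka]). *The elements of $\mathfrak g_{\mathbb C}$ which act locally finitely on a finitely generated $U(\mathfrak g_{\mathbb C})$-module form a Lie subalgebra.*

**Fact 4.3** (Simon [Si, Theorem 1], refining [KS]). *Let $v$ be a $K$-finite vector of an irreducible unitary representation. There are $C$ and $N$ with the following property. If $\theta X=-X$ and the spectral radius $\rho$ of $\operatorname{ad}X$ is less than $\frac\pi2$, then*
$$\|e^{i\,d\pi(X)}v\|\le C\big(\tfrac\pi2-\rho\big)^{-N}.$$

### 4.1. Proof of Theorem 1.2

An $\mathfrak{sl}_2$-pair defines a homomorphism $\widetilde{SL}(2,\mathbb R)\to G$. Its image has no non-zero invariant vector, by Fact 4.1. So Theorem 1.1 applies to every tight pair.

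Let $X=ce-c^{-1}f$ be one of the generators of $\mathfrak s_v$. The element $\exp2\pi X$ is central in $G$, and hence of finite order. The spectrum of $d\pi(X)$ thus lies in a discrete subgroup of $i\mathbb R$. Since the spectral measure of $v$ has bounded support, a non-zero polynomial in $X$ annihilates $v$.

Consider the module $U(\mathfrak g_{\mathbb C})v$ inside the space of distribution vectors. The element $X$ acts locally finitely on it, because $\operatorname{ad}X$ acts locally finitely on $U(\mathfrak g_{\mathbb C})$. By Fact 4.2, every element of $\mathfrak s_v$ acts locally finitely. By the Poincaré–Birkhoff–Witt theorem, $V=U(\mathfrak s_{v,\mathbb C})v$ is finite-dimensional.

For $Y\in\mathfrak s_v$ and $u\in V$, the function $\pi(\exp(-tY))\,e^{tY|_V}u$ has derivative zero when paired with a smooth vector. Hence $V$ is stable under the analytic subgroup $S$ with Lie algebra $\mathfrak s_v$.

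It follows that $\pi(S)v$ spans a finite-dimensional subspace of $\mathcal H$. This subspace is stable under the closure $\bar S$. For an orthonormal basis $(u_j)$ of it, the sum $\sum_{j,l}|(\pi(g)u_j,u_l)|^2$ is a positive constant on $\bar S$. By Fact 4.1, $\bar S$ is compact. It therefore lies in a conjugate of $K$. ∎

### 4.2. Growth of $K$-finite vectors

**Proposition 4.4.** *Let $(e,f)$ be an $\mathfrak{sl}_2$-pair with $f=-\theta e$, and assume that the eigenvalues of $\operatorname{ad}h$ lie in $[-2,2]$. If $\pi$ is irreducible and $v$ is $K$-finite, then $\|e^nv\|+\|f^nv\|=O(n^Nn!)$ for some $N$.*

*Proof.* We use a polar decomposition of unipotent elements, in the spirit of [KO]. Put $k(\vartheta)=\exp\vartheta(f-e)\in K$. For real $x$,
$$\exp(2xe)=k(\vartheta)\exp(yh)\,k(\vartheta-\tfrac\pi2),\qquad\vartheta=\tfrac\pi4-\tfrac12\arctan x,\quad y=\operatorname{arcsinh}x .$$
This is a matrix identity in $SL(2,\mathbb R)$. It lifts to the universal cover by continuity from $x=0$.

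Expand $v$ in eigenvectors of $k(\vartheta)$. Then $(\pi(\exp2xe)v,v)$ is a finite sum of terms
$$\text{const}\cdot e^{ia\vartheta}\,\big(\pi(\exp yh)v',v''\big),$$
where $a\in\mathbb R$ and $v',v''$ are $K$-finite. By Fact 4.3, the last factor extends holomorphically to $|\operatorname{Im}y|<\frac\pi2$, and is bounded by a negative power of $\frac\pi2-|\operatorname{Im}y|$.

For complex $x$ with $|x|<1$, the power series show that
$$|\operatorname{arcsinh}x|\le\arcsin|x|,\qquad|\arctan x|\le\tfrac12\log\frac{1+|x|}{1-|x|}.$$
So $(\pi(\exp2xe)v,v)$ extends to the unit disc and is $O((1-|x|)^{-N_1})$ there. Cauchy's estimate for the coefficient of $x^{2n}$ gives
$$4^n\|e^nv\|^2/(2n)!=O(n^{N_1}).$$
This is the bound for $e$. For $f$, apply it to the $K$-finite vector $\pi(k(\frac\pi2))v$. ∎

### 4.3. Proof of the Main Theorem

**Part (1).** The highest restricted root is a longest root, so all restricted roots take values in $[-2,2]$ on its coroot. Thus Proposition 4.4 proves "only if".

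Conversely, assume the bounds, and let $e\in\operatorname{Ad}(K)e_0$. Then $\theta e$ also lies in this orbit, since it is the image of $e$ under $\exp\frac\pi2(e+\theta e)$. So $(e,-\theta e)$ is tight for $v$. Both limits in (1.2) are at most $1$, which gives $c=1$. Hence $e+\theta e\in\mathfrak s_v$.

By the Iwasawa decomposition, $\operatorname{Ad}(G)e_0=\mathbb R_+\operatorname{Ad}(K)e_0$. As $\mathfrak g$ is simple, $\operatorname{Ad}(K)e_0$ spans $\mathfrak g$. The elements $e+\theta e$ therefore span $\mathfrak k$. By Theorem 1.2, $v$ is $K$-finite.

**Part (2).** Write $\mathfrak g=\bar{\mathfrak n}+\mathfrak l+\mathfrak n$. Let $H$ be the element for which $\operatorname{ad}H$ has the eigenvalues $-1,0,1$ on these summands. Then $\theta H=-H$, and $L$ centralizes $H$.

For "only if", conjugation by $l$ reduces us to the case where $v$ is $K$-finite. Take a basis of $\mathfrak n$ consisting of restricted root vectors, scaled so that each $(e_j,-\theta e_j)$ is an $\mathfrak{sl}_2$-pair. The grading gives $(\operatorname{ad}e_j)^3=0$, so Proposition 4.4 applies.

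For "if", put $X_j=c_je_j-c_j^{-1}f_j\in\mathfrak s_v$. We have $G=\exp(\bar{\mathfrak n})LK$. By Theorem 1.2, there are $y\in\bar{\mathfrak n}$ and $l\in L$ with
$$\operatorname{Ad}(\exp(-y))X_j\in\operatorname{Ad}(l)\mathfrak k\qquad(1\le j\le d).$$
The space $\operatorname{Ad}(l)\mathfrak k$ is orthogonal to $H$ for the Killing form $B$. The $\mathfrak l$-component of the left-hand side is $-c_j[y,e_j]$. Hence
$$0=-B(H,[y,e_j])=B(y,e_j)\qquad\text{for all }j,$$
and so $y=0$. Consequently, the elements $\operatorname{Ad}(l)^{-1}X_j$ lie in $\mathfrak q=\mathfrak k\cap(\mathfrak n+\bar{\mathfrak n})$. They form a basis of $\mathfrak q$, since their $\mathfrak n$-components form a basis of $\mathfrak n$.

It remains to see that $\mathfrak q$ generates $\mathfrak k$. The subspace $\mathfrak q+[\mathfrak q,\mathfrak q]$ is an ideal of $\mathfrak k$. Its orthogonal complement lies in $\mathfrak k\cap\mathfrak l$ and commutes with $\mathfrak q$. It then commutes with $\mathfrak n$ and $\bar{\mathfrak n}$, which generate $\mathfrak g$, and so it is zero.

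Thus $\mathfrak s_v\supset\operatorname{Ad}(l)\mathfrak k$, and $v$ is $lKl^{-1}$-finite by Theorem 1.2. Neither "if" argument used irreducibility. ∎

## 5. The isotropic cone

This section proves Theorems 1.3 and 1.4. We apply the preceding results to $G=SO_0(p,q)$, acting on $L^2(C)$.

### 5.1. The Schrödinger model

Write $Q(x)=\sum\epsilon_jx_j^2$ and $\square=\sum\epsilon_j\partial_j^2$, and let $\mathcal E$ be the Euler operator. We recall the following from [KM, §§2.1–2.5 and Theorem 3.1.1].

**C1.** There is an abelian nilradical $\mathfrak n=\{e_a:a\in\mathbb R^d\}$ such that $e_a$ acts by multiplication with $2i\langle a,x\rangle$. Up to scalar factors, $L$ acts by linear substitutions from $\mathbb R_+\times O(p-1,q-1)$. The measure is $d\mu=\frac12r^{d-3}dr\,d\omega$.

**C2.** The unitary involution $\mathcal F_C$ implements $\theta$ and acts by $\pm1$ on each $V_j$. We have $\mathcal F_Cx_j\mathcal F_C=\frac14P_j$, where
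$$P_j=\epsilon_jx_j\square-(2\mathcal E+d-2)\partial_j .$$
Thus $f_b:=-\theta e_b$ acts by $-\frac i2\sum b_jP_j$.

**C3.** The space $V_0$ is spanned by the functions $r^{-\frac{q-3}2}K_{\frac{q-3}2+k}(2r)\,\psi$, where $0\le k\le\frac{p-q}2$ and $\psi\in\mathcal H^k(\mathbb R^{q-1})$.

**C4.** Let $a=\frac12(\omega',\omega'')$ with $\omega'\in S^{p-2}$ and $\omega''\in S^{q-2}$. Then $e_a-f_a\in\mathfrak o(p)\oplus\mathfrak o(q)$ is the sum of two rotations of unit speed. They act in the plane spanned by the extra coordinate axis and $\omega'$ in $\mathbb R^p$, and in the corresponding plane for $\omega''$ in $\mathbb R^q$.

We draw two consequences. First, computing a double commutator from the principal symbol of $P_j$ gives
$$[[e_a,f_b],e_a]=4\langle a,b\rangle e_a-2Q(a)\,e_{(\epsilon_jb_j)_j}.$$
Applying $\theta$ gives the companion identity for $f_b$. Therefore
$$(e_a,f_b)\text{ is an }\mathfrak{sl}_2\text{-pair whenever }a,b\in C\text{ and }2\langle a,b\rangle=1.\tag{5.1}$$

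Second, put $D=\mathcal E+\frac{d-2}2$, and let $A(s)=e^{sD}$ be the unitary dilation group. On $C$ we have $\sum x_jP_j=-(2\mathcal E+d-4)\mathcal E$. Taking adjoints on smooth vectors, we find
$$-\tfrac12\sum_jP_jx_j=(D+1)\big(D+\tfrac{d-2}2\big).$$
Hence (2.1) holds for smooth vectors, with $E_j=-2x_j$ and $F_j=\frac14P_j$. Smooth vectors form a dense subspace which is invariant under $\exp\mathfrak n$ and $\exp\bar{\mathfrak n}$. They are therefore a joint core for each of the two tuples, and (2.1) holds in general.

### 5.2. Proof of Theorem 1.4

**Decay of $K$-finite vectors.** Let $\mathcal S_s$ be the space of smooth functions on $\{r\ge1\}$ of the form $e^{-2r}g$, where $g$ and all its iterated derivatives by $r\partial_r$ and by angular vector fields are $O(r^s)$. By C3 and the asymptotic expansion of $K$-Bessel functions, $V_0\subset\mathcal S_{-(q-2)/2}$.

The Lie algebra acts by the $x_j$, by first-order operators of homogeneity $0$, and by the second-order operators $P_j$ of homogeneity $-1$. Each of these maps $\mathcal S_s$ into $\mathcal S_{s+1}$.

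An element of $\mathfrak g$ maps $V_j$ into $V_{j-1}+V_j+V_{j+1}$. By irreducibility under $O(p,q)$, the space $V_{j+1}$ lies in the span of $V_0+\dots+V_j$ and its images under $\mathfrak g$. Induction gives
$$V_j\subset\mathcal S_{j-(q-2)/2}.\tag{5.2}$$
Since $\mathcal F_C$ preserves each $V_j$, this proves "if".

**The converse.** Assume the bound, with $u\ne0$, and take $a$ as in C4. By (5.1), $(e_a,f_a)$ is an $\mathfrak{sl}_2$-pair. Laplace's method gives
$$\int|\langle a,\omega\rangle|^{2n}d\omega=O\big(n^{-(d-2)/2}\big).$$
Hence both $\|e_a^nu\|^2$ and $\|f_a^nu\|^2$ are
$$O\Big(4^n+4^nn^{-\frac{d-2}2}\int_0^\infty r^{2n+2s+d-3}e^{-4r}dr\Big)=O\big(n^{m-\frac32}(n!)^2\big),\qquad m=2s+\tfrac{d-2}2 .$$
Theorem 1.1 applies, with $c=1$. So $u$ is orthogonal to every eigenvector of $-i(e_a-f_a)$ whose eigenvalue has modulus greater than $m$.

By C4, the space $V_j$ contains the eigenvector
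$$\big(y_0+i\langle\omega',y'\rangle\big)^j\,\big(z_0+i\langle\omega'',z'\rangle\big)^{j+\frac{p-q}2},\qquad(y_0,y')\in\mathbb R^p,\ (z_0,z')\in\mathbb R^q .$$
With a suitable orientation of the planes, its eigenvalue has modulus $2j+\frac{p-q}2$. As $\omega'$ and $\omega''$ vary, these vectors span $V_j$, because a harmonic polynomial which vanishes on the complex null cone is zero.

Thus $u$ is orthogonal to $V_j$ whenever $2j+\frac{p-q}2>m$. This inequality is the same as $j>s+\frac{q-2}2$. ∎

### 5.3. Proof of Theorem 1.3

By Stirling's formula, (i) is equivalent to the existence of $N$ such that
$$\iint|2\langle x,\xi\rangle|^{2n}\,|u(x)|^2\,|\mathcal F_Cu(\xi)|^2\,d\mu(x)\,d\mu(\xi)=O\big(n^N(n!)^4\big).\tag{5.3}$$

**(ii) implies (i).** If $u(x)$ is replaced by $u(gx)$, then $\mathcal F_Cu(\xi)$ is replaced by a multiple of $\mathcal F_Cu({}^tg^{-1}\xi)$. So (5.3) is invariant under these substitutions, and we may assume that $u$ is $K$-finite.

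By (5.2), $\|(2r)^nu\|$ and $\|(2r)^n\mathcal F_Cu\|$ are $O(n^Nn!)$ for some $N$. Moreover, $2|\langle r\omega,r'\tilde\omega\rangle|\le4rr'$. This gives (5.3).

**(i) implies (ii).** Let $u\ne0$. Hyperplane sections of $C$ have measure zero, so Proposition 2.1 applies by (5.3). Put
$$\varphi_\omega(r)=r^{\frac{d-2}2}u(r\omega),\qquad\psi_\omega(r)=r^{\frac{d-2}2}\mathcal F_Cu(r\omega).$$
Since $\mathcal F_C$ inverts $A(s)$, the proposition gives an $M$ with
$$\int\big(\|\varphi_\omega\|_M^2+\|\psi_\omega\|_M^2\big)\,d\omega<\infty.\tag{5.4}$$
Let $W$ and $W'$ be the sets of $\omega$ for which $\varphi_\omega\ne0$ and $\psi_\omega\ne0$, respectively. Lemma 2.2 defines measurable functions $\lambda(\omega)=\lambda(\varphi_\omega)$ on $W$ and $\lambda'(\omega)=\lambda(\psi_\omega)$ on $W'$, almost everywhere.

Multiply (5.3) by $n^{-N-2}(n!)^{-4}$, sum over $n$, and use Fubini's theorem together with (2.3). We obtain
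$$2|\langle\omega,\tilde\omega\rangle|\le\lambda(\omega)\,\lambda'(\tilde\omega)\qquad\text{for a.e. }(\omega,\tilde\omega)\in W\times W'.\tag{5.5}$$
In particular, $\lambda$ and $\lambda'$ are positive almost everywhere.

Let $B,B'\subset C\cup\{0\}$ be the essential ranges of $\omega/\lambda(\omega)$ on $W$ and of $\omega/\lambda'(\omega)$ on $W'$. They are closed, and by (5.5),
$$2|\langle x,\xi\rangle|\le1\qquad(x\in B,\ \xi\in B').\tag{5.6}$$
Neither set lies in a linear hyperplane, because $W$ and $W'$ have positive measure. By (5.6), both are compact. Hence $\lambda$ and $\lambda'$ are essentially bounded away from zero.

Take any $a\in C$, and rescale it so that $\max_{x\in B}2|\langle a,x\rangle|=1$. Choose $b\in B\cup(-B)$ with $2\langle a,b\rangle=1$. Then $b\in C$, so $(e_a,f_b)$ is an $\mathfrak{sl}_2$-pair by (5.1). The normalization of $a$ and (5.6) give
$$2|\langle a,\omega\rangle|\le\lambda(\omega)\ \text{ a.e. on }W,\qquad2|\langle b,\omega\rangle|\le\lambda'(\omega)\ \text{ a.e. on }W'.$$
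Choose $\Lambda$ so large that $\Lambda^{-1}\le\lambda(\omega)$ and $2|\langle a,\omega\rangle|\le\Lambda$ almost everywhere on $W$, and $\Lambda\geq1$. Apply (2.4) with $\lambda_0=\min(\lambda(\omega),\Lambda)$. By (5.4),
$$\|e_a^nu\|^2=\frac12\int|2\langle a,\omega\rangle|^{2n}\,\|r^n\varphi_\omega\|^2\,d\omega=O\big(n^{2M}(n!)^2\big).$$
The same argument with $\psi_\omega$ bounds $\|f_b^nu\|^2$. Thus $(e_a,f_b)$ is tight for $u$.

Finally, let $a$ run through a basis of $\mathbb R^d$ contained in $C$. Part (2) of the Main Theorem shows that $u=\pi(l)u_0$, with $l\in L$ and $u_0$ a $K$-finite vector. By C1, this is (ii). ∎
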